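\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^n}
\newcommand{\Din}{D_{in}}
\newcommand{\Dout}{D_{out}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Flat flows by curvature and capacity potential]{Flat flows by curvature and derivative of capacity potential solve the equation of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider minimizing movements for the flow $V=u_\nu^2-H$, where $u$ is the capacity potential of the moving set. In every dimension, and with no assumption on the convergence of energies, we show that every flat flow solves this equation and satisfies the sharp dissipation inequality. We also find the optimal H\"older exponent in time, allow unbounded containers, and prove consistency with smooth flows.
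\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Din\subset\subset\Dout$ be smooth open sets in $\R$, $n\ge2$, and let $\phi$ be smooth and positive on $K=\overline{\Din}$. We are concerned with sets $E(t)$, lying between $\Din$ and $\Dout$, that move with outward normal velocity
\begin{equation}\label{law}
V=u_\nu^2-H .
\end{equation}
The mean curvature $H$ is positive on balls. The function $u=u_{E(t)}$ is the capacity potential: it has the least Dirichlet energy among functions equal to $\phi$ on $K$ and to $0$ a.e.\ outside $E(t)$. Formally, \eqref{law} is the gradient flow of
$$J(E)=\Per(E)+\int|\nabla u_E|^2dx,$$
the area-Dirichlet integral of Athanasopoulos-Caffarelli-Kenig-Salsa \cite{ACKS}.

Yu \cite{Yu} showed that smooth solutions exist for a short time. To go past singularities he used the scheme of Almgren-Taylor-Wang \cite{ATW} and Luckhaus-Sturzenhecker \cite{LS}, whose limits are called {\it flat flows}. His Theorem 1.2 gives a flat flow when $\Dout$ is bounded, and its proof gives the H\"older exponent $\frac1{n+1}$ in time. He left open whether this flow satisfies \eqref{law} in any sense, how its potential and its energy behave, and whether it agrees with the smooth flow.

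We begin by sharpening the existence theorem. Throughout, $\Dout$ may be unbounded, or all of $\R$. The initial set $E_0\subset\Dout$ is any bounded set of finite perimeter that contains a neighborhood of $K$. Approximate flows with time step $h$ are denoted by $E^h$.

\begin{thm}\label{T1}
Every sequence of approximate flows from $E_0$ with $h\to0$ has a subsequence converging to a flat flow. Every flat flow stays in a fixed ball and satisfies
$$|E(t)\Delta E(s)|\le C|t-s|^{1/2}\quad\text{for all } s,t>0.$$
If $|\partial E_0|=0$, this holds for all $s,t\ge0$. The exponent $\frac12$ cannot be increased.
\end{thm}

\begin{thm}\label{T2}
Let $\Din\subset\subset\Omega_t\subset\subset\Dout$, $0\le t\le T$, be a smooth solution of \eqref{law}, and let $E_0=\Omega_0$. For small $h$, the Hausdorff distance between $\partial E^h(t)$ and $\partial\Omega_t$ is at most $Ch$ on $[0,T]$. Every flat flow from $E_0$ coincides with $\Omega_t$ on this interval.
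\end{thm}

Together with \cite[Theorem 1.4]{Yu}, this shows that the smooth flow, the flat flow and the minimal barrier agree while the first exists. Our main results hold for all times.

\begin{thm}\label{T3}
Let $E(t)$ be any flat flow, and let $E^h$ be approximate flows converging to it.
\begin{enumerate}
\item The potentials $u_{E^h(t)}$ converge to $u(\cdot,t)=u_{E(t)}$ strongly in $L^2(0,T;H^1(\R))$ for every $T$.
\item The flow has a normal velocity $V$: for all $\zeta\in C_c^1(\R\times(0,\infty))$,
$$\int_0^\infty\!\!\int_{E(t)}\partial_t\zeta\,dx\,dt=-\int_0^\infty\!\!\int_{\partial^*E(t)}V\zeta\,d\HH dt .$$
\item For a.e.\ $t$, the set $\partial^*E(t)\cap\Dout$ is covered, up to an $\HH$-null set, by countably many $C^2$ hypersurfaces, which define its mean curvature $H$. At $\HH$-a.e.\ point of this set there are interior and exterior tangent balls, $u$ has a normal derivative from inside, and
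$$V=u_\nu^2-H .$$
\end{enumerate}
\end{thm}

\begin{thm}\label{T4}
Every flat flow satisfies, for every $T>0$,
$$J(E(T))+\int_0^T\!\!\int_{\partial^*E(t)}V^2\,d\HH dt\le J(E_0).$$
For a.e.\ $t$, a subsequence of $\partial E^h(t)$ converges in $\Dout$ to an integral varifold whose first variation is given by a mean curvature vector in $L^{3/2}_{loc}$. At $\HH$-a.e.\ point of $\partial^*E(t)\cap\Dout$ this vector is $(V-u_\nu^2)\nu$, and the multiplicity is one if $u_\nu\neq0$.
\end{thm}

For the mean curvature flow, the motion law was derived in \cite{LS} under the hypothesis that no perimeter is lost as $h\to0$. De Gennaro-Stuvard \cite{DS} recently dispensed with this hypothesis for $n\le7$, by showing that the scheme produces Brakke flows that transport the sets. For the flow \eqref{law}, Cardaliaguet-Ley \cite{CL1} constructed viscosity solutions. In \cite{CL2} they treated minimizing movements and the energy for the first order law $V=u_\nu^2-1$. Caffarelli-Yu \cite{CY} studied smooth flows in the plane. The general theory of Chambolle-Morini-Ponsiglione \cite{CMP} requires translation invariance, which \eqref{law} lacks.

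The term $u_\nu^2$ is not a lower order forcing. On a hole of radius $r$ in $\mathbb R^3$ it has size $r^{-2}$ and dominates the curvature. It is also unstable under $L^1$ convergence of sets, since a thin sheet of the complement disappears in the limit while it still forces $u$ to vanish. We have to rule out such sheets using the dynamics.

To do so we work with the distance to $\partial E^h(t)$. It satisfies a heat inequality, as in Soner's formulation of curvature flows \cite{Soner}. From this inequality we show that the limit of the boundaries, hidden sheets included, can be touched by balls from both sides almost everywhere. This step is in the spirit of the Alexandrov-Bakelman-Pucci arguments of Sch\"atzle \cite{Sch} and Santilli \cite{San} for varifolds. At a touching point we obtain one inequality from each side. On a hidden sheet their sum forces the potential to vanish in both balls. On the true boundary they combine into \eqref{law}.

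Section 2 contains the estimates for one step of the scheme. Theorems \ref{T1} and \ref{T2} are proved in Section 3, Theorem \ref{T3} in Section 4, and Theorem \ref{T4} in Section 5.

Some questions remain. Where $u_\nu=0$ the motion is by mean curvature alone, and there we do not exclude higher multiplicity. For this reason we compare the energy only with its initial value, and we do not prove that it is monotone between two positive times. We do not address uniqueness after singularities.

\section{The minimization}

\subsection{Notations and preparations}

We write $d_F=\dist(\cdot,F)-\dist(\cdot,\R\setminus F)$, $K_\delta=\{\dist(\cdot,K)<\delta\}$ and $M=\max\phi$. By truncation, $0\le u_E\le M$ and $u_E$ is subharmonic outside $K$. For $0<h\le 1$, one step of the scheme minimizes
\begin{equation}\label{step}
J(E)+\DD(E,F),\qquad \DD(E,F)=\frac1h\int_{E\Delta F}|d_F|=\frac1h\int_Ed_F-\frac1h\int_Fd_F,
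\end{equation}
among sets $\Din\subset E\subset\Dout$. For bounded $F$ a minimizer exists by the direct method, since the growth of $d_F$ prevents loss of mass at infinity.

An {\it approximate flow} is $E^h(t)=E_{\lfloor t/h\rfloor}$, where $E_k$ is any minimizer for $F=E_{k-1}$. For $k\ge1$ we use the open representative of Lemma \ref{local}. A {\it flat flow} is a family $E(t)$ such that $E^h(t)\to E(t)$ in $L^1$ for every $t$, along some sequence $h\to0$.

If $G$ is smooth and $X$ is a Lipschitz field with $|X|\le1$ and $X=\nu_G$ on $\partial G$, the divergence theorem gives
\begin{equation}\label{cal}
\Per(E\cup G)\le \Per(E)+\int_{G\setminus E}\dv X,\qquad
\Per(E\cap G)\le \Per(E)-\int_{E\setminus G}\dv X .
\end{equation}
Besides elliptic estimates and the structure of $BV$ functions \cite{AFP}, we use the following results.

\begin{itemize}
\item[(R1)] (Tamanini \cite{Tam}.) Suppose that $\partial E=\operatorname{spt}D\chi_E$, and that $\Per(E;B_r)\le\Per(G;B_r)+Cr^n$ for all small balls $B_r$ and all $G$ with $G\Delta E\subset\subset B_r$. Then $\partial^*E$ is a $C^{1,1/2}$ hypersurface, and $\partial E\setminus\partial^*E$ is closed, has dimension at most $n-8$, and is empty if $n\le7$. Blow-ups are minimizing cones, so a point where $\partial E$ is touched by a ball lies in $\partial^*E$.

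\item[(R2)] (Menne-Santilli \cite{MS}.) The points where a closed subset of $\R$ can be touched by balls from $n-m$ linearly independent directions are covered, up to an $\mathcal H^m$-null set, by countably many $m$-dimensional $C^2$ submanifolds.

\item[(R3)] An $(n-1)$-varifold with locally bounded first variation has finite density almost everywhere, so its weight is absolutely continuous with respect to $\HH$. Integral varifolds with locally bounded masses and first variations subconverge to an integral varifold \cite[\S40, \S42]{Simon}. On any $C^2$ hypersurface, the mean curvature vector of an integral varifold with locally bounded first variation agrees, a.e.\ for the weight, with that of the hypersurface (Menne \cite{Menne}).

\item[(R4)] (Allard's strong constancy lemma \cite{Allard}.) Let nonnegative measures $\lambda_j$ on an open ball converge weakly to $\theta\,dx$, with $\theta$ constant. Suppose $D\lambda_j=\dv Y_j+Z_j$, where the measures $Y_j,Z_j$ tend to zero in total variation. Then $\lambda_j\to\theta\,dx$ locally in total variation.
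\end{itemize}

In the rest of this section $K_\delta\subset F\subset B_R\cap\Dout$, the set $E$ minimizes \eqref{step}, and
$$u=u_E,\qquad \DD=\DD(E,F),\qquad v=d_F/h .$$
Constants may depend on $n,\Din,\Dout,\phi,\delta,R$. They depend on $h$ only when we write $C_h$.

\subsection{Barriers and regularity}

\begin{lem}\label{barrier}
If $\delta<1$ is small and $R$ is large, depending on $\Din$ and $\phi$, then up to null sets
$$K_\delta\subset E\subset B_R,\qquad E\Delta F\subset\{|d_F|\le Ch^{1/3}\}.$$
\end{lem}

\begin{proof}
The first comparison is that of \cite[Proposition 3.9]{Yu}. The set $K$ is a union of closed balls $\overline{B_{r_0}(z)}$ of a fixed radius. For one of them let $G=B_{r_0+\delta}(z)\subset F$. Let $\omega$ equal $\min\phi$ on $B_{r_0}(z)$, vanish outside $G$, and be harmonic in between. Then $\psi=(\omega-u)_+$ vanishes on $K$ and outside $G$. Hence $\int\nabla\omega\cdot\nabla\psi=0$ and
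$$\int|\nabla u|^2-\int|\nabla\max(u,\omega)|^2=\int|\nabla\psi|^2\ge c\delta^{-2}|G\setminus E| .$$
Replacing $E$ by $E\cup G$ does not increase $\DD$, and by \eqref{cal} it adds at most $\frac{n-1}{r_0}|G\setminus E|$ to the perimeter. So $G\subset E$ if $\delta$ is small, and $K_\delta\subset E$.

If $d_F(z)=-2r<0$, use \eqref{cal} with $G=B_r(z)$ and $X=(x-z)/r$. It shows that $G\subset E$ once $r/h>n/r$.

For the outer bounds we adapt the nondegeneracy argument of Alt-Caffarelli \cite{AC}. Suppose $\omega\ge0$ is superharmonic in $G$, equals $M$ on $K$, vanishes outside $G$, and has slope $\beta$ on $\partial G$. With $\psi=(u-\omega)_+$,
$$\int|\nabla\min(u,\omega)|^2-\int|\nabla u|^2=-\int|\nabla\psi|^2-2\int\nabla\omega\cdot\nabla\psi\le2\beta\int_{\partial G}u-\int_{G^c}|\nabla u|^2 .$$
For $X$ as in \eqref{cal} we have $\int_{\partial G}u=-\int_{G^c}\dv(uX)$. Comparing $E$ with $E\cap G$ therefore gives
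$$0\le\int_{E\setminus G}\big(\beta^2+2\beta M(\dv X)_--\dv X-v\big).$$
Take $G=B_R$, $X=x/|x|$, and $\omega$ equal to $M$ on a fixed ball $B_{R_0}\supset K$ and harmonic in $B_R\setminus \overline{B_{R_0}}$. Then $\beta\le C/R$. For $R\ge n$ and $|x|>R$ we have $\dv X+v\ge\frac{n-1}{|x|}+|x|-R\ge\frac{n-1}R$. The integrand is negative for large $R$, so $E\subset B_R$.

Finally let $d_F(z)=2r>0$. Take $G=\R\setminus\overline{B_r(z)}$, $X=(z-x)/r$ in $B_r(z)$, and $\omega$ equal to $M$ outside $B_{2r}(z)$ and harmonic in the annulus. The integrand is at most $Cr^{-2}+n/r-r/h$, which is negative for $r\ge Ch^{1/3}$.
\end{proof}

Let $G\supset E$ differ from $E$ only inside a ball $B\subset B_{R+1}$. Compare $E$ with $G\cap\Dout$, and apply \eqref{cal} to $\Dout$. This gives
\begin{equation}\label{outward}
\Per(E)\le\Per(G)+\Lambda|G\setminus E|,\qquad\Lambda=C+\sup_B|v| .
\end{equation}

\begin{lem}\label{local}
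The set $E$ has an open representative with $\partial E=\operatorname{spt}D\chi_E$. There is $c_0>0$ such that if $y\in\partial E$ and $r(1+\sup_{B_{6r}(y)}|v|)\le c_0$, then, for balls centered at $y$,
$$|B_r\setminus E|\ge cr^n,\qquad r\Per(E;B_r)\le C\min\{|B_{6r}\cap E|,|B_{6r}\setminus E|\}.$$
\end{lem}

\begin{proof}
Let $y\in\operatorname{spt}D\chi_E$. By \eqref{outward},
$$\Per(E;B_s)\le\HH(\partial B_s\setminus E)+\Lambda|B_s\setminus E|\quad\text{for a.e. }s<6r.$$
This gives $\Per(E;B_r)\le Cr^{n-1}$. With the isoperimetric inequality it gives $m'\ge cm^{1-1/n}$ for $m(s)=|B_s\setminus E|$, so $m(r)\ge cr^n$. Thus no point of the support has density one for $E$, and the points of density one form the open representative. It remains to prove the bound by $|B_{6r}\cap E|$.

We claim that $u^2\le Cr$ in $B_{3r}$. If $B_{6r}\not\subset\Dout$, an exterior ball barrier for $\Dout$ gives $u\le Cr$. Otherwise let $\tilde u\ge u$ be the harmonic replacement of $u$ in $B_{6r}$. Comparison with $E\cup B_{6r}$ gives $\int|\nabla(\tilde u-u)|^2\le Cr^{n-1}$. By Poincar\'e's inequality, $\int_{B_r\setminus E}\tilde u^2\le Cr^{n+1}$. The claim follows from $|B_r\setminus E|\ge cr^n$ and Harnack's inequality.

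Let $\eta$ be a cutoff with $\eta=0$ in $B_{2r}$ and $\eta=1$ outside $B_{3r}$. Since $\int\nabla u\cdot\nabla(\eta^2u-u)=0$,
$$\int|\nabla(\eta u)|^2-\int|\nabla u|^2=\int u^2|\nabla\eta|^2\le \frac Cr|E\cap B_{3r}| .$$
Comparison with $E\setminus B_s$ now gives $\Per(E;B_s)\le\HH(E\cap\partial B_s)+\frac Cr|E\cap B_{3r}|$ for a.e.\ $s\in(r,2r)$. We conclude by integrating in $s$.
\end{proof}

The Lipschitz bound below follows an idea of De Philippis-Velichkov \cite{DV}.

\begin{prop}\label{reg}
The function $u$ is Lipschitz, and $E$ satisfies the hypothesis of {\rm(R1)}. The surface $\partial^*E\cap\Dout$ is $C^{2,1/2}$, the function $u|_E$ is $C^{2,1/2}$ up to it, and on it
\begin{equation}\label{EL}
v=|\nabla u|^2-H .
\end{equation}
\end{prop}

\begin{proof}
Near $\partial E$ the function $u$ is subharmonic, and it vanishes on a fixed fraction of each small ball centered on $\partial E$. Hence it is continuous. Let $\Lambda=C_h$ be valid in \eqref{outward} for all $B$. Set $d=\dist(\cdot,\R\setminus E)$ and $\psi(s)=A(1-e^{-2\Lambda s})$, with $A$ chosen so that $\psi(\delta/2)=M$. We claim that $u\le\psi(d)$.

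If not, $u-\psi(d)$ has a positive maximum $m$ at some $x$ with $0<d(x)<\delta/2$. The smooth function $\vartheta=\psi^{-1}(u-m)$ touches $d$ from below at $x$, and $\Delta\vartheta=2\Lambda|\nabla\vartheta|^2$. Let $y\in\partial E$ be nearest to $x$. From $\vartheta\le|\cdot-y|$ we see that $e=\nabla\vartheta(x)$ is a unit vector and $\vartheta_{ee}(x)\le0$.

Put $\gamma(y+z)=\vartheta(x+z)-\vartheta(x)-|z|^4$. In a small ball $B$ about $y$ we have $\dv(\nabla\gamma/|\nabla\gamma|)>\Lambda$. Also $y+z\in E$ whenever $\vartheta(x+z)>\vartheta(x)$, because $d$ is $1$-Lipschitz. So for $G=B\cap\{\gamma>-\eps\}$ and small $\eps>0$, the set $G\setminus E$ is compactly contained in $B$ and has positive measure. Now \eqref{cal} with $X=-\nabla\gamma/|\nabla\gamma|$ contradicts \eqref{outward}.

Thus $u\le C_hd$, and $u$ is Lipschitz by interior estimates. Cutting $u$ off in a small ball $B_r$ that meets $\partial E$ then costs at most $C_hr^n$. Intersecting competitors with $\Dout$ as in \eqref{outward}, we obtain the hypothesis of (R1). By Schauder theory $u$ is $C^{1,1/2}$ up to $\partial^*E$. Domain variations give \eqref{EL} in the weak sense, and Schauder theory gives the rest.
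\end{proof}

Since $\mathcal H^{n-2}(\partial E\setminus\partial^*E)=0$, we can cut off the singular set and obtain, for $X\in C^1_c(\Dout\setminus K;\R)$,
\begin{equation}\label{firstvar}
\begin{gathered}
\int_{\partial E}\dv_\tau X=\int_{\partial E}HX\cdot\nu,\\
\int\big(|\nabla u|^2\dv X-2\nabla u\cdot DX\nabla u\big)=-\int_{\partial E}|\nabla u|^2X\cdot\nu .
\end{gathered}
\end{equation}
We denote the sum of these two quantities by $\delta J(E)[X]$.

\subsection{Estimates by the dissipation}

The first estimate is a truncated form of one in \cite{LS}.

\begin{lem}\label{vel}
We have $\int_{\partial E}\min\{v^2,1/h\}\le C\DD/h$ and $\int_{\partial E}|v|\le C(\Per(E)+\DD/h)$.
\end{lem}

\begin{proof}
For $y\in\partial E$ with $a=|d_F(y)|>0$, let $r=c\min\{a,h/a\}$ with $c$ small. On $B_{6r}(y)$ the function $d_F$ has one sign and $a/2\le|d_F|\le 2a$. By Lemma \ref{local},
$$\int_{\partial E\cap B_r(y)}\min\{v^2,1/h\}\le \frac{Car}{h^2}\Per(E;B_r(y))\le\frac C{h^2}\int_{(E\Delta F)\cap B_{6r}(y)}|d_F| .$$
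Choose a Vitali cover by balls $B_r(y)$ such that the $B_{r/5}(y)$ are disjoint. Balls $B_{6r}(y)$ that meet have comparable radii, so they have bounded overlap. Summing proves the first bound. The second follows because $|v|\le C/h$.
\end{proof}

The next lemma uses a weighted form of Reilly's identity \cite{Reilly} to control the two terms in \eqref{EL} separately.

\begin{lem}\label{bochner}
Let $W=\sqrt{1+|\nabla u|^2}$. For every open $O\subset\subset\Dout\setminus K$,
$$\int_{O\cap E}\frac{|D^2u|^2}W+\int_{O\cap\partial E}\big(|\nabla u|^3+|H|\big)+|D\nabla u|(O)\le C_O\Big(1+J(E)+\frac\DD h\Big).$$
\end{lem}

\begin{proof}
In $E\setminus K$ the matrix $D^2u$ is traceless, so $|D^2u\nabla u|^2\le\frac{n-1}n|D^2u|^2|\nabla u|^2$. Hence $\Delta W\ge|D^2u|^2/(nW)$. On $\partial^*E\cap\Dout$ we have $u_{\nu\nu}=-Hu_\nu$, so $W_\nu=-H|\nabla u|^2/W$. Let $\eta\in C_c^\infty(\Dout\setminus K)$. Integrate $\dv(\eta^2\nabla W)$ over $E$, and use $|\nabla W|\le|D^2u|$ and \eqref{EL}:
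\begin{equation}\label{reilly}
\frac1{2n}\int_E\eta^2\frac{|D^2u|^2}W+\int_{\partial E}\eta^2\frac{|\nabla u|^4}W\le\int_{\partial E}\eta^2v_+|\nabla u|+2n\int_E|\nabla\eta|^2W .
\end{equation}
This is first obtained for $\eta$ vanishing near the singular set. It extends to all $\eta$ because that set has zero capacity and $W$ is bounded.

Where $d_F\le2\sqrt h$ we use
$$v_+|\nabla u|\le4\min\{v^2,1/h\}+\tfrac12|\nabla u|^4/W+C .$$
For the remaining part let $\psi=(d_F-\sqrt h)_+^2$. This is a squared distance function, so $\Delta\psi\le2n\chi_{\{d_F>\sqrt h\}}$ as distributions. It vanishes near $K$, and $v\le2h^{-3/2}\psi$ where $d_F\ge2\sqrt h$. Outside $K$ we have $\Delta u\ge|\nabla u|\,\HH\llcorner\partial^*E$. Therefore
$$\int_{\partial E\cap\{d_F>2\sqrt h\}}v|\nabla u|\le \frac2{h^{3/2}}\int u\,d(\Delta\psi)\le \frac{4nM}{h^{3/2}}\,|E\cap\{d_F>\sqrt h\}|\le4nM\frac\DD h .$$
With Lemma \ref{vel}, this bounds the left side of \eqref{reilly}. The bound on $H$ follows from \eqref{EL}. Finally, $\nabla u$ is bounded and the singular set is $\HH$-null, so
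$$D\nabla u=\chi_ED^2u\,dx-\nabla u\otimes\nu\,\HH\llcorner\partial E\quad\text{in }O,$$
and $|D^2u|\le W+|D^2u|^2/W$.
\end{proof}

\subsection{The distance function}

In $\Dout$ we define
$$b=\min\{\dist(\cdot,\R\setminus\Dout),\delta/4\},\qquad\rho_E=\min\{|d_E|,b\},\qquad U=\{0<\rho_E<b\}.$$
Write $\rho=\rho_E$ and $\sigma=\operatorname{sign}d_E$. For $x\in U$ let $\pi(x)$ be a nearest point of $\partial E$. It is unique for a.e.\ $x$, and it lies in $\partial^*E\cap\Dout$ by (R1). On $U$ we set
\begin{gather*}
\kappa=\sigma H(\pi),\qquad f=|\nabla u(\pi)|^2,\qquad w=-\sigma v(\pi)=\kappa-\sigma f,\\
g=f\chi_{\{\sigma=1\}},\qquad q=\frac{\kappa}{1+\rho\kappa_+/(n-1)} .
\end{gather*}
These five functions are zero outside $U$. The function $w$ is the speed at which the boundary recedes from $x$.

\begin{lem}\label{dist}
The following hold.
\begin{itemize}
\item[(a)] $\rho_E-\rho_F\ge hw-2|d_F|\chi_{E\Delta F}$ a.e., and $\rho_F\le\rho_E+Ch^{1/3}$.
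\item[(b)] $\rho\kappa\ge-(n-1)$, $\rho|q|\le n-1$, and $\Delta\rho\le q\le\kappa$ as distributions in $U$.
\item[(c)] For Borel $\zeta\ge0$, $s>0$, $L\ge0$ and either sign,
$$\int_{U\cap\{\sigma=\pm1,\ \rho<s,\ \rho\kappa\le L\}}\zeta(\pi)\,dx\le e^Ls\int_{\partial E}\zeta\,d\HH .$$
\item[(d)] $f\ge cu^2/\rho^2$ in $U\cap E$. Moreover $\rho^2g\le C$ and $g\le C(\mathcal M|\nabla u|)^2$, where $\mathcal M$ is the maximal function. In particular $\int g\le CJ(E)$.
\item[(e)] $\int w_-\le C(J(E)+\DD/h)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $x\in U$ we have $\sigma d_F(x)\le\sigma d_F(\pi)+\rho=\rho-hw$, and $\sigma d_F<0$ only on $E\Delta F$. Where $\rho_E=b$ we have $\rho_F\le\rho_E$ and $w=0$. The second inequality holds because $|d_F|\le Ch^{1/3}$ on $\partial E$.

(b) and (c). Let $\kappa_i$ be $\sigma$ times the principal curvatures at $\pi(x)$. The ball $B_\rho(x)$ gives $1+\rho\kappa_i\ge0$. The map $(y,r)\mapsto y+\sigma r\nu(y)$ has Jacobian $\prod(1+r\kappa_i)\le e^{r\kappa}$ for $r\le\rho$, so (c) follows from the area formula. The function $\rho$ is locally semiconcave in $U$, so the singular part of $\Delta\rho$ is nonpositive. Almost every $x\in U$ is interior to a distance minimizing normal segment. There $\Delta\rho=\sum\kappa_i/(1+\rho\kappa_i)\le q$, by concavity.

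(d) The first bound follows from Harnack's inequality and Hopf's barrier in $B_\rho(x)$. If $\sigma=1$, then $u$ is subharmonic in $B_{2\rho}(\pi)$ and vanishes in $B_\rho(x)$. An exterior ball barrier, the mean value inequality and Poincar\'e's inequality give
$$|\nabla u(\pi)|\le\frac C\rho\sup_{B_\rho(\pi)}u\le\frac C{\rho^{n+1}}\int_{B_{2\rho}(\pi)}u\le\frac C{\rho^n}\int_{B_{3\rho}(x)}|\nabla u| .$$

(e) Where $\kappa>0$ we have $w_-\le g$. Where $\kappa\le0$ we apply (c) with $\zeta=|v|$, and then Lemma \ref{vel}.
\end{proof}

\section{Existence, continuity and consistency}

Fix $\delta$ and $R$ as in Lemma \ref{barrier}, with $K_\delta\subset E_0\subset B_R$. By induction, Section 2 applies to every step. Constants may now depend on $E_0$. With $\DD_k=\DD(E_k,E_{k-1})$, minimality gives
\begin{equation}\label{energy}
J(E_k)+\sum_{j\le k}\DD_j\le J(E_0).
\end{equation}

Let $k\ge1$ and $s\le h^{2/3}$, with $h$ small. Since $|w|\le Ch^{-2/3}$, we have $\rho\kappa\le C$ wherever $\rho<s$ and $g\le1/s$. So Lemma \ref{dist}(c) and Chebyshev's inequality give, for Lipschitz $\zeta\ge0$,
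\begin{equation}\label{tube}
\int_{U\cap\{\rho_{E_k}<s\}}\zeta\le Cs\int_{\partial E_k}(\zeta+s\operatorname{Lip}\zeta)+s\int\zeta g .
\end{equation}
Take $\zeta=1$ and note that $|\{b<s\}\cap\Dout\cap B_R|\le Cs$. Splitting $E_{k+1}\Delta E_k$ according to whether $|d_{E_k}|<s$, we find
\begin{equation}\label{onestep}
|E_{k+1}\Delta E_k|\le Cs+\frac hs\DD_{k+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $h\le t_1<t_2$ with $\tau=t_2-t_1\ge h^{2/3}$. Summing \eqref{onestep} with $s=h/\sqrt\tau$ gives $|E^h(t_1)\Delta E^h(t_2)|\le C\sqrt\tau$. By \eqref{energy}, a subsequence converges at all rational times. It then converges at all times, and every limit satisfies the H\"older estimate for positive times. By Lemma \ref{barrier}, $|E_1\Delta E_0|\le|\{|d_{E_0}|\le Ch^{1/3}\}|$, which tends to $|\partial E_0|$. This gives the estimate up to time zero when $|\partial E_0|=0$.

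We turn to optimality. Suppose that $E_k$ contains an annulus $\{a_1<|x|<a_2\}$, where $r/2\le a_1\le r$, $a_2\ge4r$ and $B_{a_2}\subset\Dout$. Let
$$G=\Big\{a_1-\frac h{4r}<|x|<a_2-\frac{3nh}r\Big\},\qquad X=\xi(|x|)\frac x{|x|},$$
where $\xi=-1$ on $(0,2r]$, $\xi=1$ on $[3r,\infty)$, and $\xi$ is linear in between. For small $h$, the function $\dv X+d_{E_k}/h$ is at most $-\frac1{2r}+\frac1{4r}$ on $G\cap B_{2r}$, and at most $\frac{2n}r-\frac{3n}r$ on the rest of $G$. By \eqref{cal}, $G\subset E_{k+1}$. Put $N=3n+4$ and iterate, with any center $z$. We find that if $B_{Nr}(z)\subset\Dout$ and $E_0\supset B_{Nr}(z)\setminus\overline{B_r(z)}$, then $E(r^2)\supset B_r(z)\setminus B_{3r/4}(z)$ up to a null set.

Take a smooth initial set, and a small cube inside it away from $K$. For each large $j$ remove $\lfloor r_j^{1-n}/j^2\rfloor$ closed balls of radius $r_j=4^{-j}$. Place their centers at height $2Nr_j$ above the base of the cube, at mutual distances at least $2Nr_j$. The resulting set $E_0$ has finite perimeter and $|\partial E_0|=0$. Every flat flow from it satisfies $|E(r_j^2)\Delta E_0|\ge cr_j/j^2$, which excludes all exponents above $\frac12$.
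\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\bar d(\cdot,t)=d_{\Omega_t}$ and $\Omega_t^\eps=\{\bar d(\cdot,t)<\eps\}$. For $|\eps|<\eps_*$ these sets form a smooth family lying strictly between $\Din$ and $\Dout$. By Schauder estimates,
\begin{equation}\label{parallel}
\big|\,|\nabla u_{\Omega_t^\eps}|^2-H_{\partial\Omega^\eps_t}+\partial_t\bar d\,\big|\le C|\eps|\quad\text{on }\partial\Omega^\eps_t .
\end{equation}
Let $\eps_k\ge0$ be the least number with $\Omega_{kh}^{-\eps_k}\subset E_k\subset\Omega_{kh}^{\eps_k}$, so that $\eps_0=0$. Suppose $\eps_{k-1}\le\eps_*/4$. Then $\eps_k<\eps_*/2$ by Lemma \ref{barrier}, and $|d_{E_{k-1}}-\bar d(\cdot,(k-1)h)|\le\eps_{k-1}$ on $\partial E_k$.

If $\eps_k>0$, one of the two parallel sets touches $\partial E_k$ at a point $y$, which is regular by (R1). Suppose it is the outer one. Comparing curvatures and potentials at $y$, we get $v(y)\le-\partial_t\bar d(y,kh)+C\eps_k$ from \eqref{EL} and \eqref{parallel}. On the other hand,
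$$hv(y)=d_{E_{k-1}}(y)\ge\eps_k-h\,\partial_t\bar d(y,kh)-Ch^2-\eps_{k-1}.$$
Hence $\eps_k\le\eps_{k-1}+Ch\eps_k+Ch^2$. The inner case is symmetric. By induction, $\eps_k\le Ch$ for $kh\le T$.
\end{proof}

\section{The equation of motion}

Fix a flat flow, a sequence $E^h$ converging to it, and $T>0$. Constants may depend on $T$. We pass to subsequences freely. This is harmless, since the limit in Theorem \ref{T3}(1) is determined by the flat flow.

For $t\in[kh,(k+1)h)$ and $k\ge1$, we write $u^h,\rho^h,U^h,w^h,\dots$ for the objects attached to the step from $E_{k-1}$ to $E_k$. For $t<h$ we set $u^h=u_{E_0}$, $\rho^h=\rho_{E_0}$ and $U^h=\emptyset$. Distance functions are considered on $\Dout\cap B_{R+1}$.

\subsection{Limits of the distance functions}

Let $A^h(t)=\DD_k/h+\int|w^h|\,dx$, with $A^h=0$ for $t<h$. Lemma \ref{dist}(e) bounds $\iint w^h_-$. Summing Lemma \ref{dist}(a) over $k$ bounds $\iint w^h$ from above, because the error terms add up to $2h\sum\DD_k$. Thus
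\begin{equation}\label{Ah}
\int_0^TA^h\,dt\le C .
\end{equation}
The same inequalities bound the negative variation, and hence the total variation, of $t\mapsto\rho^h(\cdot,t)$ in $L^1$. This also holds for $\hat d^h=\sigma^h\rho^h$, since changes of sign contribute at most $2h\sum\DD_k$.

These functions are $1$-Lipschitz in $x$. By Helly's theorem we may assume that $\hat d^h(\cdot,t)\to\hat d(\cdot,t)$ uniformly for every $t\in[0,T]$. By Fatou's lemma, $\hat d(x,\cdot)$ has bounded pointwise variation for a.e.\ $x$. Set
$$\rho=|\hat d|,\qquad\sigma=\operatorname{sign}\hat d,\qquad\Gamma=\{\rho=0\},\qquad U=\{0<\rho<b\},$$
where $\Gamma,U\subset\Dout\times(0,T)$. We denote time slices by a subscript.

Up to null sets, $E(t)$ contains $\{\hat d(\cdot,t)<0\}$ and avoids $\{\hat d(\cdot,t)>0\}$. So $\Gamma_t\supset\partial^*E(t)\cap\Dout$. In $U_t$ we have $\rho=\dist(\cdot,\Gamma_t)$, and $\pi^h\to\pi$ wherever the nearest point $\pi\in\Gamma_t$ is unique. Lemma \ref{dist}(c) and the bound $\kappa^h\le|w^h|+g^h$ give
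$$|U^h\cap\{\rho^h<s\}|\le Cs+|\{\kappa^h>1/s\}|\le Cs .$$
By Fatou's lemma,
\begin{equation}\label{mink}
|\Gamma|=0,\qquad|U\cap\{\rho<s\}|\le Cs .
\end{equation}

\begin{lem}\label{limit}
Suppose $p^h\le\rho^hw^h$ and $p^h\rightharpoonup p$ in $L^2$. Then for all $0<t_1<t_2<T$,
$$\rho^2(x,t_2)-\rho^2(x,t_1)\ge2\int_{t_1}^{t_2}p(x,t)\,dt\quad\text{for a.e. }x .$$
\end{lem}

\begin{proof}
Write $\rho_k=\rho_{E_k}$ and $\vartheta^h=1+\min\{1,\rho_{k-1}/\rho_k\}$. Multiplying Lemma \ref{dist}(a) by $\rho_k+\rho_{k-1}\le1$ gives
$$\rho_k^2-\rho_{k-1}^2\ge h\vartheta^hp^h-Ch^{4/3}w^h_--2|d_{E_{k-1}}|\chi_{E_k\Delta E_{k-1}} .$$
After summation in $k$, the last two terms tend to zero in $L^1$. Since $\rho>0$ a.e., $\vartheta^h\to2$ boundedly in measure.
\end{proof}

By Lemma \ref{dist}(d), $(\rho^hg^h)^2\le Cg^h$. So we may assume $\rho^hg^h\rightharpoonup\rho g$ in $L^2$ for some $g\ge0$. This $g$ is the weak limit of $g^h$ on any set where $\rho$ is bounded below and $\rho^h\to\rho$ uniformly. Hence $g\in L^1$.

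A {\it core} is a set $\{t\in I,\ \eps<\rho<b-\eps\}$, where $\hat d^h\to\hat d$ uniformly for $t\in I\subset(\eps,T)$. By Egorov's theorem, cores exhaust $U$ up to a null set. For small $h$ a core lies in $U^h$, and on it $\sigma^h=\sigma$ and $q^h,g^h$ are uniformly bounded. Weak limits on $U$ are understood as weak-$*$ limits on each core. Let $q$ be the weak limit of $q^h$.

From now on $\partial_t\rho$ is the pointwise derivative, and $\Delta\rho$ is the pointwise Laplacian given by Alexandrov's theorem. Both exist a.e.\ in $U$. Lemma \ref{dist}(b) passes to the limit for a.e.\ $t$, and taking absolutely continuous parts gives
\begin{equation}\label{lap}
\Delta\rho\le q\quad\text{a.e. in }U .
\end{equation}
Moreover, on any measurable subset of $U$,
\begin{equation}\label{time}
z^h\le w^h\ \text{ and }\ z^h\rightharpoonup z\quad\Longrightarrow\quad\partial_t\rho\ge z\ \text{ a.e.}
\end{equation}
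To see this, apply Lemma \ref{limit} with $p^h=\rho^hz^h$ on the part of the set inside a core, and $p^h=-(n-1)-\rho^hg^h$ elsewhere. Then differentiate in $t$.

Finally, let $\mu$ be the weak limit of the measures $\HH\llcorner\partial E^h(t)\,dt$, $h<t<T$. For $L\in\mathbb N$ let $\beta_L$ be the weak-$*$ limit of $\chi_{\{\rho^h\kappa^h>L\}}$. Lemma \ref{dist}(c) gives
\begin{equation}\label{push}
\iint_{U\cap\{\rho<s\}}(1-\beta_L)\,\zeta(\pi,t)\,dx\,dt\le2e^Ls\int\zeta\,d\mu
\end{equation}
for continuous $\zeta\ge0$, and hence for Borel $\zeta\ge0$.

\subsection{Touching from both sides}

For $(y,t)\in\Gamma$, let $N(y,t)$ be the set of unit vectors $\nu$ such that $\rho(y+r\nu,t)=r<b(y+r\nu)$ for some $r>0$.

\begin{prop}\label{touch}
For a.e.\ $t$ and $\HH$-a.e.\ $y\in\Gamma_t$, the set $N(y,t)$ consists of two opposite vectors. Up to an $\HH$-null set, $\Gamma_t$ is covered by countably many $C^2$ hypersurfaces.
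\end{prop}

\begin{proof}
Fix a unit vector $e$. Let $C_e$ be the Borel set of $(y,t)\in\Gamma$ such that $\nu\cdot e\le\frac12$ for some $\nu\in N(y,t)$. Put $\lambda=\mu\llcorner C_e+g\,dx\,dt$. We claim that at every $(y,t_0)\in\Gamma$,
\begin{equation}\label{dens}
\limsup_{r\to0}r^{-n-1}\lambda(Q_r)>0,\qquad Q_r=B_r(y)\times(t_0-r^2,t_0+r^2).
\end{equation}

Suppose not, and let $\rho_r(z,\tau)=\rho(y+rz,t_0+r^2\tau)/r$. Then $\rho_r(z,0)\le|z|$, and $m_r=\sup_{-1\le\tau\le0}\rho_r(0,\tau)$ is finite. Apply Lemma \ref{limit} with
$$p^h=L\chi_{\{\rho^h\kappa^h>L\}}-(n-1)-\rho^hg^h .$$
In the rescaled variables we obtain, for $0<a\le1$ and $-a^2\le\tau\le0$,
$$\int_{B_a}\rho_r^2(\cdot,\tau)+2L\int_\tau^0\!\!\int_{B_a}\beta_L\le(2n-1)a^2|B_a|+(m_r+1)\,o(1)\quad\text{as }r\to0 .$$
The choice $a=1$ gives $m_r\le C(n)$ for small $r$. It also gives $\iint_P\beta_L\le C(n)/L$, where $P=B_1\times(-1,0)$. For fixed $a$ and small $r$ we then get
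\begin{equation}\label{small}
\rho_r\le C(n)a\quad\text{on }B_a\times(-a^2,0).
\end{equation}

Since $\rho_r$ is bounded and $|\Gamma|=0$, almost all of $P$ corresponds to points of $U$. Let $P_r=P\cap\{\partial_e\rho_r\le\frac12\}$. Almost everywhere in $U$ we have $\nabla\rho\in N(\pi,t)$, so the points of $P_r$ project into $C_e\cap Q_{Cr}$. By \eqref{push},
$$|P_r|\le C(n)/L+Ce^Lr^{-n-1}\lambda(Q_{Cr}).$$
Letting $r\to0$ and then $L\to\infty$ shows that $|P_r|\to0$. Therefore the average of
$$\rho_r(z,\tau)-\rho_r(z-e/2,\tau)=\int_0^{1/2}\partial_e\rho_r(z-se,\tau)\,ds$$
over $B_a\times(-a^2,0)$ is at least $\frac14-o(1)$. For small $a$ this contradicts \eqref{small}, because $\rho_r\ge0$. This proves \eqref{dens}.

Now $\lambda(\Gamma\setminus C_e)=0$. Consider the part of $\Gamma\setminus C_e$ where the upper limit in \eqref{dens} exceeds a given $\eps>0$. By outer regularity and Vitali's lemma, it is covered by cylinders $Q_{5r_i}$ with $\sum r_i^{n+1}$ arbitrarily small. The time integral of the $(n-1)$-dimensional Hausdorff content of its slices is at most $C\sum r_i^{n+1}$. Hence $\HH((\Gamma\setminus C_e)_t)=0$ for a.e.\ $t$.

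Let $e$ run through a countable dense set. At a point belonging to every $C_e$, the set $N(y,t)$ has at least two elements. Both assertions now follow from (R2), applied to $\Gamma_t\cup(\R\setminus\Dout)$ with $m=n-2$ and $m=n-1$.
\end{proof}

When $N(y,t)=\{\pm\nu\}$, let $r(y,t)$ be the supremum of the radii that work for both vectors, and write $x_s^\pm=y\pm s\nu$. On $\partial^*E(t)$ we take $\nu$ to be the outer normal. Let $H(y)$ be the mean curvature, with respect to $\nu$, of a covering hypersurface. It is well defined $\HH$-a.e.

We call a point of $U$ {\it good} if it lies outside a Lebesgue null set. We enlarge this null set whenever we obtain a new statement valid a.e.\ in $U$. In particular, $\hat d$ is differentiable in time at good points.

\begin{lem}\label{typical}
For a.e.\ $t$ and $\HH$-a.e.\ $y\in\Gamma_t$ the following hold, with $r=r(y,t)$.
\begin{itemize}
\item[(a)] If $s\le r/2$ and $(x_s^\pm,t)$ is good, then $|\Delta\rho(x^\pm_s,t)\mp H(y)|\le C(n)s/r^2$.
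\item[(b)] There are $s_j\to0$ such that both points $(x_{s_j}^\pm,t)$ are good.
\item[(c)] If $s<r$ and both points $(x_s^\pm,t)$ are good, then $\partial_t\rho(x_s^+,t)+\partial_t\rho(x_s^-,t)\le0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Almost every $y$ is a density point of $\Gamma_t\cap\Sigma$ in a covering hypersurface $\Sigma$. The two balls force $T_y\Sigma=\nu^\perp$, and the principal curvatures satisfy $|k_i|\le1/r$. So the distance $\psi$ to a small piece of $\Sigma$ around $y$ is $C^2$ near $x_s^\pm$, and equals $\rho$ at that point. Countably many pieces suffice, and $\Delta\rho=\Delta\psi$ a.e.\ on $\{\rho=\psi\}$. At good points we thus have $\Delta\rho(x^\pm_s)=\sum\pm k_i/(1\pm sk_i)$.

(b) Suppose $\Gamma_t$ is touched at $y,y'$ by balls of radius $\eps$ in the directions $\nu,\nu'$. Then $(y'-y)\cdot\nu\le|y'-y|^2/(2\eps)$, and symmetrically. Hence
\begin{equation}\label{lip}
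|(y+s\nu)-(y'+s\nu')|\ge(1-s/\eps)|y-y'|\quad\text{for }0<s<\eps .
\end{equation}
By the coarea formula, there are $s_j\to0$ such that $\HH$-a.e.\ point of $U_t\cap\{\rho=s_j\}$ is good. By \eqref{lip}, the points $y$ with $r(y,t)>2s_j$ for which one of $x^\pm_{s_j}$ is not good form an $\HH$-null set.

(c) Let $Y_\eps$ be the set of $(y,t)\in\Gamma$ such that $|y'-y|^2\ge\eps(t'-t)$ for all $(y',t')\in\Gamma$ with $t<t'<t+\eps$. Consider a cube of side $\ell$ and a time interval of length $\eps/2$. The times of the points of $Y_\eps$ in their product differ by at most $n\ell^2/\eps$. So the time integral of the Hausdorff content of $(Y_\eps)_t$ is at most $C_\eps\ell^{-n}\ell^{n-1}\ell^2$, which tends to zero with $\ell$.

We may therefore assume that $(y,t)$ lies in no $Y_{1/j}$. Then there are $(y_i,t_i)\in\Gamma$ with $t_i\downarrow t$ and $|y_i-y|^2=o(t_i-t)$. The claim follows from
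$$\rho(x_s^+,t_i)+\rho(x_s^-,t_i)\le|x_s^+-y_i|+|x_s^--y_i|\le2s+|y_i-y|^2/s .\qedhere$$
\end{proof}

We call $(y,t)\in\Gamma$ {\it typical} if it satisfies the almost everywhere statements on $\Gamma$ obtained up to that point.

\subsection{Convergence of the potentials}

\begin{prop}\label{pot}
We have $u^h\to u$ in $L^2(0,T;H^1)$, where $u(\cdot,t)=u_{E(t)}$. For a.e.\ $t$ and $\HH$-a.e.\ $y\in\Gamma_t$ there is $\alpha=\alpha(y,t)\ge0$ such that
\begin{equation}\label{blow}
r^{-1}u(y+rz,t)\to\alpha\,(z\cdot\nu)_-\quad\text{in }H^1_{loc}\text{ as }r\to0 .
\end{equation}
Moreover $\alpha=0$ if $y\notin\partial^*E(t)$.
\end{prop}

On $\partial^*E(t)$, \eqref{blow} is the sense in which $u$ has the normal derivative $u_\nu=-\alpha$.

\begin{proof}
Let $\bar u$ be a weak limit of $u^h$ in $L^2(0,T;H^1)$. For a.e.\ $t$, the function $\bar u(\cdot,t)$ takes values in $[0,M]$, equals $\phi$ on $K$, and vanishes a.e.\ outside $E(t)$. It is subharmonic outside $K$ and harmonic in $\Dout\setminus(K\cup\Gamma_t)$. By Lemma \ref{bochner} and \eqref{energy}, $\nabla\bar u(\cdot,t)\in BV_{loc}(\Dout\setminus K)$ for a.e.\ $t$.

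Where $\sigma=-1$, Lemma \ref{dist}(d) gives $w^h\ge q^h+c(2au^h/\rho^h-a^2)$ for every rational $a$. By \eqref{lap} and \eqref{time},
$$\partial_t\rho\ge\Delta\rho+c\,\bar u^2/\rho^2\quad\text{a.e. in }U\cap\{\sigma=-1\}.$$
Let $(y,t)$ be typical, and suppose $\sigma=-1$ in both tangent balls. Add this inequality at the two points $x^\pm_{s_j}$. By Lemma \ref{typical}, $\bar u(x_{s_j}^\pm,t)=o(s_j)$. Hopf's lemma then forces $\bar u(\cdot,t)=0$ in both balls. The same conclusion is trivial if $\sigma=1$ in both balls. In either case $y$ is not a jump point of $\nabla\bar u(\cdot,t)$.

The set $\Gamma_t$ is $\sigma$-finite for $\HH$, so on it the derivative of a $BV$ function reduces to its jump part. Hence, in $\Dout\setminus K$, the measure $\Delta\bar u(\cdot,t)$ is concentrated on points where one tangent ball lies in $E(t)$ and the other lies outside. Up to an $\HH$-null set, these are the points of $\partial^*E(t)\cap\Dout$.

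Let $\psi=u_{E(t)}-\bar u(\cdot,t)\in H^1_0(\Dout\setminus K)$. It vanishes a.e.\ outside $E(t)$. So its precise value is zero at each of its Lebesgue points that has an exterior ball. The remaining points have zero capacity, and $\Delta\bar u(\cdot,t)\in H^{-1}$ does not charge them. Thus $\int\nabla\bar u\cdot\nabla\psi=0$. By minimality also $\int\nabla u_{E(t)}\cdot\nabla\psi=0$. Hence $\psi=0$ and $\bar u=u$.

Fix $\Phi\in C_c^\infty(K_\delta)$ equal to $\phi$ on $K$. By minimality,
$$\iint|\nabla u^h|^2=\iint\nabla u^h\cdot\nabla\Phi\longrightarrow\iint\nabla u\cdot\nabla\Phi=\iint|\nabla u|^2,$$
so the convergence is strong.

The $BV$ function $\nabla u(\cdot,t)$ has one-sided traces a.e.\ on the rectifiable set $\Gamma_t$. Also $u$ vanishes in the exterior ball, or in both balls if $y\notin\partial^*E(t)$. This gives \eqref{blow} in $W^{1,1}_{loc}$. The rescaled functions $u_r$ are subharmonic, hence locally uniformly bounded. They satisfy $\int\eta|\nabla u_r|^2=\frac12\int u_r^2\Delta\eta$ for test functions $\eta$, and so does their limit. Thus the convergence holds in $H^1_{loc}$.
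\end{proof}

We may now assume that $u^h(\cdot,t)\to u(\cdot,t)$ in $H^1$ for a.e.\ $t$.

\begin{lem}\label{grad}
If $(y,t)$ is typical, $y\in\partial^*E(t)$ and $0<s<r(y,t)$, then
$$\limsup_{h\to0}f^h(x_s^+,t)\le\alpha^2\le\liminf_{h\to0}f^h(x_s^-,t).$$
\end{lem}

\begin{proof}
The point $y$ is the only nearest point to $x_s^\pm$, so $y^h=\pi^h(x_s^\pm)\to y$. At $y^h$ the set $E^h(t)$ has an exterior, respectively interior, ball whose radius tends to $s$. Use coordinates centered at $y^h$ with inner normal $e_n$, and let $\tilde u^h(z)=u^h(r_hz)/r_h$. If $r_h\to0$ slowly enough, then $\tilde u^h\to\alpha(z_n)_+$ in $L^1_{loc}$ by \eqref{blow}. The rescaled balls have radii $R_h\to\infty$, and $|\nabla\tilde u^h(0)|^2=f^h(x^\pm_s,t)$.

In the interior case $\tilde u^h\to\alpha z_n$ pointwise in $\{z_n>0\}$. Poisson's formula in $B=B_1(e_n)$ gives
$$|\nabla\tilde u^h(0)|\ge\frac2{\HH(\partial B)}\int_{\partial B}\frac{\tilde u^h(z)}{|z|^n}\,d\HH ,$$
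with equality for the function $z_n$. We conclude by Fatou's lemma.

In the exterior case, subharmonicity gives $\tilde u^h\le\alpha(z_n)_++o(1)$ uniformly on $\overline{B_1}$. Let $\omega_a$ be the radial harmonic function that vanishes on $\partial B_a(-ae_n)$ and has outward slope one there. Then $\omega_{R_h}\to z_n$ uniformly on $\overline{B_1}$, and $\omega_1\ge c>0$ on $\partial B_1\setminus B_{R_h}(-R_he_n)$. By the maximum principle, $\tilde u^h\le\alpha\omega_{R_h}+o(1)\omega_1$ in $B_1\setminus B_{R_h}(-R_he_n)$. Hence $|\nabla\tilde u^h(0)|\le\alpha+o(1)$.
\end{proof}

\subsection{The velocity}

Let $\mathcal E=\{(x,t):x\in E(t)\}$ and $\chi=\chi_{\mathcal E}$. By \eqref{energy}, and \eqref{onestep} with $s=h$, the set $\mathcal E$ has finite perimeter in $\R\times(0,T)$. By slicing, $|D_x\chi|=\HH\llcorner\partial^*E(t)\,dt$.

\begin{lem}\label{ac}
We have $\partial_t\chi=V|D_x\chi|$ for some function $V$, which vanishes a.e.\ on $\partial\Dout$.
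\end{lem}

\begin{proof}
The measures obtained by integrating the varifolds of $\partial E^h(t)$ in time subconverge to $\mathcal V_t\,dt$, where $\mu=\|\mathcal V_t\|\,dt$. By \eqref{firstvar} and Lemma \ref{bochner}, their first variations are bounded in space-time, locally in $\Dout$. So for a.e.\ $t$ the varifold $\mathcal V_t$ has locally bounded first variation in $\Dout$. By (R3), $\|\mathcal V_t\|\ll\HH$ there.

Let $\zeta\in C^1_c(\Dout\times(0,T))$ with $0\le\zeta\le1$. Use \eqref{tube} with $s=Lh$ and argue as for \eqref{onestep}. By Lemma \ref{dist}(d) and the strong convergence of $\nabla u^h$,
$$\int\zeta\,d|\partial_t\chi|\le CL\Big(\int\zeta\,d\mu+\iint\zeta\,(\mathcal M|\nabla u|)^2\Big)+\frac{J(E_0)}L .$$
Since $L$ is arbitrary, $|\partial_t\chi|\ll\mu+dx\,dt$ in $\Dout\times(0,T)$.

The part of $\partial_t\chi$ that is singular with respect to $|D_x\chi|$ is carried by the subset of $\partial^*\mathcal E$ where the normal is parallel to the time axis. By the coarea formula, a.e.\ time slice of this set is $\HH$-null. So its part in $\Dout\times(0,T)$ is null for $\mu+dx\,dt$, and hence for $|\partial_t\chi|$. On $\partial\Dout\times(0,T)$ the normal of $\mathcal E$ is a.e.\ normal to this cylinder, so $|\partial_t\chi|$ vanishes there.
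\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Only the equation remains. Let $(y,t)$ be typical, with $y\in\partial^*E(t)$. By Lemma \ref{ac} we may assume that the blow-up of $\mathcal E$ at $(y,t)$ is the half-space $\{(z,\tau):z\cdot\nu<V\tau\}$.

Suppose $(x_s^+,t)$ is good. For $t'$ near $t$, the ball of radius $\rho(x_s^+,t')$ about $x_s^+$ lies outside $E(t')$. So the blow-up is disjoint from $\{z\cdot\nu>-\tau\,\partial_t\rho(x_s^+,t)\}$. In the same way, it contains $\{z\cdot\nu<\tau\,\partial_t\rho(x_s^-,t)\}$ if $(x_s^-,t)$ is good. As $\tau$ has either sign,
\begin{equation}\label{speed}
\partial_t\rho(x_s^\pm,t)=\mp V(y,t)\quad\text{at good points.}
\end{equation}

Apply \eqref{time} with $z^h=q^h-g^h$ where $\sigma=1$, and with $z^h=q^h+\min\{f^h,L\}$ where $\sigma=-1$. By \eqref{lap} and Fatou's lemma, a.e.\ in $U$,
\begin{equation}\label{two}
\begin{aligned}
\partial_t\rho&\ge\Delta\rho-g\ge\Delta\rho-\limsup f^h&&\text{if }\sigma=1,\\
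\partial_t\rho&\ge\Delta\rho+\liminf f^h&&\text{if }\sigma=-1 .
\end{aligned}
\end{equation}
Evaluate these at $x_{s_j}^\pm$ and let $j\to\infty$. By \eqref{speed} and Lemmas \ref{typical} and \ref{grad}, we obtain $-V\ge H-\alpha^2$ and $V\ge-H+\alpha^2$. Hence $V=\alpha^2-H$.
\end{proof}

\section{Dissipation of the energy}

Half of $\iint V^2$ comes from the terms $\DD_k$. Following an idea of De Gennaro-Stuvard \cite{DS}, we obtain the other half by comparing $E_{k+1}$ with smooth deformations of $E_k$. In our problem this gives the right quantity only after we show that the multiplicity is one where $\alpha>0$.

Let $S_\eps(t)$ be the set of typical $y\in\partial^*E(t)$ with $r(y,t)>2\eps$ and $\alpha<1/\eps$. For $0<s<\eps^2\le\frac14$ define the layers
$$P^\pm=P^\pm_{\eps,s}=\{(y\pm s'\nu,t):\ y\in S_\eps(t),\ 0<s'<s\}.$$
We extend $V,H,\alpha$ to $P^\pm$ as constants along these segments. By \eqref{mink}, \eqref{speed} and Lemma \ref{typical},
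\begin{equation}\label{layer}
|P^\pm|\le Cs,\qquad\partial_t\rho=\mp V\ \text{ and }\ |\Delta\rho\mp H|\le Cs/\eps^2\quad\text{a.e. in }P^\pm .
\end{equation}
By \eqref{lip} and the coarea formula, for Borel $\zeta\ge0$,
\begin{equation}\label{below}
\int_{P^\pm_t}\zeta(\pi)\,dx\ge s(1-s/\eps)^{n-1}\int_{S_\eps(t)}\zeta\,d\HH .
\end{equation}

\subsection{The distance integral}

\begin{lem}\label{half}
We have $\displaystyle\liminf_{h\to0}\sum_{kh\le T}\DD_k\ge\frac12\int_0^T\!\!\int_{\partial^*E(t)}V^2$.
\end{lem}

\begin{proof}
Pass to a subsequence realizing the lower limit, and fix $\eta>0$. Define
$$z^h=q^h-\max\{f^h,\alpha^2\}\ \text{ on }P^+,\qquad z^h=q^h+\min\{f^h,\alpha^2\}\ \text{ on }P^- .$$
By Lemma \ref{grad}, $z^h\rightharpoonup z=q\mp\alpha^2$. By \eqref{lap}, \eqref{layer} and the equation of motion, $z\ge\mp V-Cs/\eps^2$.

Let $\beta^h=\chi_{\{\rho^h\kappa^h>\eta\}}$, with weak limit $\beta$. Where $\beta^h=1$ we have $\kappa^h-q^h\ge c_\eta/\rho^h$. So $z^h+c_\eta\beta^h/\rho^h\le w^h$, and \eqref{time} gives
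$$c_\eta\beta/\rho\le\partial_t\rho-z\le Cs/\eps^2 .$$
Since $z^h\le C/\rho$ on cores for small $h$, any weak limit of $(1-\beta^h)z^h$ is at least $\mp V-C_{\eta,\eps}s$. Let $Z$ be a core. By $z^h\le w^h$ and weak lower semicontinuity,
\begin{equation}\label{lsc}
\liminf_{h\to0}\iint_{Z\cap P^\pm}(1-\beta^h)(w^h_+)^2\ge\iint_{Z\cap P^\pm}(\mp V-C_{\eta,\eps}s)_+^2 .
\end{equation}

Let $Y^\pm(t)\subset\partial E^h(t)$ be the image under $\pi^h$ of the points of $Z_t$ with $\sigma=\pm1$ and $w^h>0$. These two sets are disjoint, since $v$ has opposite signs on them. By Lemma \ref{dist}(c), the integral on the left of \eqref{lsc} is at most $e^\eta(s+o(1))\int_0^T\!\int_{Y^\pm}v^2$.

For $y\in Y^\pm(t)$, consider the points $y\pm s'\nu$ with $0<s'<h|v(y)|\le Ch^{1/3}$. They have $y$ as their only nearest point on $\partial E_k$. They lie in $E_k\Delta E_{k-1}$ and satisfy $|d_{E_{k-1}}|\ge h|v(y)|-s'$. The Jacobian of the normal map there is at least $1-o(1)$, because $\rho^h$ is bounded below on $Z$. Integrating in $s'$ gives
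$$\frac{\DD_k}h\ge\Big(\frac12-o(1)\Big)\int_{Y^+\cup Y^-}v^2 .$$
Combine these estimates, exhaust $U$ by cores, and use \eqref{below}:
$$2e^\eta\liminf_{h\to0}\sum_{kh\le T}\DD_k\ge(1-s/\eps)^{n-1}\int_0^T\!\!\int_{S_\eps(t)}(|V|-C_{\eta,\eps}s)_+^2 .$$
Now let $s\to0$, and then $\eta,\eps\to0$.
\end{proof}

\subsection{The multiplicity}

\begin{lem}\label{static}
For a.e.\ $t$, every subsequence along which $A^h(t)$ is bounded has a further subsequence with the following properties.
\begin{itemize}
\item[(a)] The boundaries $\partial E^h(t)$ converge in $\Dout$ to an integral varifold with weight $\theta\,\HH\llcorner\Gamma_t$, and $\theta\ge1$ a.e.\ on $\partial^*E(t)\cap\Dout$. Its first variation is given by the mean curvature vector $-H\nu\in L^{3/2}_{loc}$.
\item[(b)] $\delta J(E^h(t))[X]\to\int_{\Gamma_t}(\theta H-\alpha^2)X\cdot\nu\,d\HH$ for all $X\in C_c^1(\Dout\setminus K;\R)$.
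\item[(c)] $g^h(\cdot,t)\to0$ in measure on the set of points $x_s^+$ such that $y\in\partial^*E(t)$ is typical, $\theta(y)\ge2$ and $0<s<r(y,t)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Lemma \ref{bochner}, $|\nabla u^h|^2$ is locally bounded in $L^{3/2}(\partial E^h)$. By Lemma \ref{vel}, $v$ is bounded in $L^2$ on the part of $\partial E^h$ where $v^2\le1/h$. The rest has area at most $Ch$, so the integral of $|v|$ over it is at most $Ch^{1/3}$. Now (a) follows from \eqref{EL}, \eqref{firstvar}, (R3) and lower semicontinuity of the perimeter.

(b) By the $L^{3/2}$ bound, the measures $|\nabla u^h|^2\nu\,\HH\llcorner\partial E^h$ subconverge to a measure $m\ll\HH\llcorner\Gamma_t$. By \eqref{firstvar} and strong convergence,
$$\int\big(|\nabla u|^2\dv X-2\nabla u\cdot DX\nabla u\big)=-\int X\cdot dm .$$
Blowing up this identity with \eqref{blow} shows that the density of $m$ is $\alpha^2\nu$.

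(c) Fix $a>0$. Let $T^h$ be the image under $\pi^h$ of $\{\rho^h>a,\ g^h>a\}$. Let $\lambda\le\theta\,\HH\llcorner\Gamma_t$ be a weak limit of $\HH\llcorner T^h$ in $\Dout$. We claim that $\lambda$ vanishes on $\partial^*E(t)\cap\{\theta\ge2\}$.

By Lemma \ref{bochner}, the functions $\chi_{E^h}|D^2u^h|$ are locally equi-integrable. Their weak limit is thus a locally integrable function, and has $(n-1)$-dimensional density zero at $\HH$-a.e.\ point. The weak limit of the measures $|H|\,\HH\llcorner\partial E^h$ has finite upper density at $\HH$-a.e.\ point. Take a typical $y\in\partial^*E(t)$ with these two properties, at which the varifold has a tangent plane of multiplicity $\theta(y)\ge2$. Assume $\nu=e_n$.

Rescale around $y$ by radii $r_h\to0$, and let $\tilde u^h(z)=u^h(y+r_hz)/r_h$. If $r_h\to0$ slowly enough, the following hold on bounded sets. The rescaled boundaries lie in $\{|z_n|\le o(1)\}$ and converge as varifolds to $\theta(y)$ times the plane $\{z_n=0\}$. Their mean curvatures tend to zero in $L^1$. The integral of $|D^2\tilde u^h|$ over the rescaled set tends to zero.

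Test the first identity in \eqref{firstvar} with horizontal fields that do not depend on $z_n$ near the plane. This shows that the projections of the area measures onto the plane satisfy the hypothesis of (R4), with $|Y_j|\le C\int(1-\nu_n^2)$ and $|Z_j|\le C\int|H|$. Since $\int(1-|\nu_n|)\to0$, the number of boundary points on a vertical line converges to $\theta(y)$ in $L^1_{loc}$. So all vertical lines in the unit cylinder, except a set of measure $o(1)$, contain at least two boundary points.

A point of the rescaled $T^h$ has an exterior ball of radius $a/r_h$. Its normal tends to $e_n$ uniformly, since before rescaling these balls converge to an exterior ball at $y$. It is therefore the highest boundary point on its vertical line in the cylinder, and $|\partial_n\tilde u^h|\ge\sqrt a/2$ there. Suppose the line contains another boundary point. Then $\tilde u^h$ vanishes at both ends of the segment of the rescaled set just below the highest one. By Rolle's theorem, the integral of $|D^2\tilde u^h|$ over this segment is at least $\sqrt a/2$. This can happen only for a set of lines of measure $o(1)$.

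Hence the rescaled $T^h$ has area $o(1)$ in the unit cylinder. So $\lambda$ has density zero at a.e.\ such $y$, and the claim follows.

Let $\gamma_L$ be a weak limit of the indicators of $\{\rho^h>a,\ g^h>a,\ \rho^h\kappa^h\le L\}$. As in \eqref{push}, we have $\int_{U_t}\gamma_L\,\zeta(\pi)\le Ce^L\int\zeta\,d\lambda$. So $\gamma_L=0$ a.e.\ on the set in (c). Finally $|\{\rho^h\kappa^h>L\}|\le C/L$, because $A^h(t)$ is bounded. Since $L$ and $a$ are arbitrary, (c) follows.
\end{proof}

\begin{lem}\label{one}
There are functions $\tilde A^h\ge A^h$, bounded in $L^1(0,T)$, such that for a.e.\ $t$ the following holds. If $\tilde A^h(t)$ is bounded along the subsequence in Lemma \ref{static}, then $\theta=1$ a.e.\ on $\{\alpha>0\}$.
\end{lem}

\begin{proof}
On $P^+_{\eps,s}$ we have $\limsup g^h\le\alpha^2$ by Lemma \ref{grad}. By \eqref{two} and \eqref{layer}, the weak limit satisfies
$$g\ge H+V-Cs/\eps^2=\alpha^2-Cs/\eps^2 .$$
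So on the part of $P^+_{\eps,s}$ in any core, $\limsup\iint|g^h-\alpha^2|\le Cs^2/\eps^2$. For $j\ge2$ set $\eps_j=1/j$ and
$$Z_j^h(t)=\frac1{s_j}\big|(P^+_{\eps_j,s_j})_t\cap\{\alpha>\eps_j,\ g^h\le\eps_j^2/2\}\big| .$$
Then $\limsup_h\int_0^TZ_j^h\le Cs_j/\eps_j^4$, and we choose $s_j<\eps_j^2$ so that this is less than $4^{-j}$. If $m(h)\to\infty$ slowly enough, then
$$\tilde A^h=A^h+\sum_{j\le m(h)}2^jZ_j^h$$
is bounded in $L^1$. Suppose $\tilde A^h(t)\le C_t$ along the subsequence. Lemma \ref{static}(c) and \eqref{below} give
$$2^{1-n}\HH\big(S_{\eps_j}(t)\cap\{\alpha>\eps_j,\ \theta\ge2\}\big)\le\liminf_{h\to0}Z_j^h(t)\le C_t2^{-j}.$$
The sets on the left increase to $\{\alpha>0,\ \theta\ge2\}$, up to a null set. So this set is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Fatou's lemma, $\liminf\tilde A^h(t)<\infty$ for a.e.\ $t$. So the statement on varifolds follows from Lemmas \ref{static} and \ref{one} and Theorem \ref{T3}.

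Let $X\in C_c^\infty(\Dout\setminus K;\R)$, $k\ge1$ and $G=(\mathrm{id}+hX)(E_k)$. Every point of $G\Delta E_k$ has the form $y+sX(y)$ with $y\in\partial E_k$ and $0\le s\le h$. At such a point $|d_{E_k}|\le s|X(y)|$. The area formula gives
$$\DD(G,E_k)\le\frac h2\int_{\partial E_k}|X|^2+C_Xh^2 .$$
Transporting the potential gives $J(G)\le J(E_k)+h\,\delta J(E_k)[X]+C_Xh^2$. We use $G$ as a competitor for $E_{k+1}$.

Take smooth fields $X_1=0,X_2,\dots$ dense in $C_c^1(\Dout\setminus K;\R)$, and set
$$\Psi^h(t)=\max_{i\le m(h)}\Big(-\delta J(E^h(t))[X_i]-\frac12\int_{\partial E^h(t)}|X_i|^2\Big)\ge0 .$$
If $m(h)\to\infty$ slowly enough, summing over $k$ gives
\begin{equation}\label{final}
J(E^h(T))+\sum_{kh\le T}\DD_k+\int_h^{T-h}\Psi^h\,dt\le J(E_0)+o(1).
\end{equation}

Fix $\tau>0$. For a.e.\ $t$ the quantity $\liminf(\Psi^h+\tau\tilde A^h)(t)$ is finite. Along a subsequence realizing it, Lemmas \ref{static} and \ref{one} apply. So this quantity is at least
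$$\sup_X\int_{\Gamma_t}\Big((\alpha^2-\theta H)X\cdot\nu-\frac\theta2|X|^2\Big)
=\frac12\int_{\{\theta>0\}}\frac{(\alpha^2-\theta H)^2}\theta\ge\frac12\int_{\partial^*E(t)}V^2 .$$
For the last inequality, the integrand equals $V^2$ where $\alpha>0$, since $\theta=1$ there. On the rest of $\partial^*E(t)\cap\Dout$ it equals $\theta V^2$, and $V=0$ on $\partial\Dout$.

Apply Fatou's lemma and let $\tau\to0$. This gives $\liminf\int_h^{T-h}\Psi^h\ge\frac12\iint V^2$. The theorem follows from \eqref{final}, Lemma \ref{half} and the lower semicontinuity of $J$.
\end{proof}

\end{document}
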